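\documentclass[11pt]{article}

\title{A short proof of the Weinstein conjecture for stable Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{examplestar}{Example}

\newcommand{\eqdef}{\;{:=}\;}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\op}{\operatorname}
\newcommand{\Ker}{\op{Ker}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\setcounter{tocdepth}{2}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Hutchings and Taubes that a
  closed oriented connected 3-manifold which carries a stable
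  Hamiltonian structure without closed Reeb orbits is a $T^2$-bundle
  over $S^1$.  From Floer theory we use only the existence of some
  holomorphic curve through a given point, with no information about
  its genus, index or singularities.  Adding up, modulo $1$, the times
  at which a trajectory crosses such a curve gives a circle-valued
  function which is monotone along the flow.  We deduce that near any
  compact invariant set of a contact Reeb flow which contains no
  closed orbit, there is a closed 1-form which is positive on the
  flow.  The theorem then reduces to the Lefschetz fixed point
  theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a closed oriented connected 3-manifold.  All differential
forms below are smooth.  A {\em stable Hamiltonian structure\/} on $Y$
consists of a 1-form $\lambda$ and a 2-form $\omega$ satisfying
\[
d\omega=0,\qquad \lambda\wedge\omega>0,\qquad
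\Ker(\omega)\subset\Ker(d\lambda).
\]
Its {\em Reeb vector field\/} $R$ is defined by $\omega(R,\cdot)=0$
and $\lambda(R)=1$.  We denote the flow of $R$ by $\phi_t$, and we
call its closed orbits, possibly multiply covered, {\em Reeb
  orbits\/}.  The third condition above says that
\[
d\lambda=f\omega
\]
for a function $f:Y\to\R$.  Differentiating gives $df\wedge\omega=0$,
so $f$ is constant along the flow.

\begin{examplestar}
  If $\alpha$ is a {\em contact form\/}, meaning that $\alpha\wedge
  d\alpha>0$, then $(\alpha,d\alpha)$ is a stable Hamiltonian
  structure with $f\equiv1$.  Taubes \cite{tw} proved that in this
  case a Reeb orbit always exists, as Weinstein had conjectured.
\end{examplestar}

\begin{examplestar}
  The suspension flow of a symplectomorphism of a closed surface comes
  from a stable Hamiltonian structure with $f\equiv0$.  For an
  irrational translation of $T^2$ there is no Reeb orbit.
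\end{examplestar}

Our purpose is to give a short proof of the following result.

\begin{theorem}[Hutchings--Taubes {\cite[Thm.\ 1.1]{ht}}]
\label{thm:main}
Suppose that a closed oriented connected 3-manifold $Y$ carries a
stable Hamiltonian structure with no Reeb orbit.  Then $Y$ is a
$T^2$-bundle over $S^1$.
\end{theorem}

Here is the plan.  Call a 1-form $\eta$ {\em positive\/} if
$\eta(R)>0$.  As in \cite{ht}, we cut $Y$ along regular level sets
$f^{-1}(\pm\epsilon)$ with $\epsilon$ small.  We show that every piece
carries a positive closed 1-form.  Each piece is then a mapping torus
whose monodromy has no periodic points, so the fiber is a torus or an
annulus, and the theorem follows.  Where $|f|\le\epsilon$, the closed
form is a small perturbation of $\lambda$.  The difficulty lies in the
region where $|f|\ge\epsilon$.  There $\lambda$ is a contact form, up
to orientation.  We extend it in an arbitrary way to a contact form on
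$Y$ and apply the following theorem.

\begin{theorem}
\label{thm:form}
Let $\alpha$ be a contact form on $Y$.  Let $K\subset Y$ be a compact
set which is invariant under the Reeb flow of $\alpha$ and contains no
Reeb orbit.  Then there is a positive closed 1-form on a neighborhood
of $K$.
\end{theorem}

To prove Theorem~\ref{thm:form}, we perturb $\alpha$ off $K$ to make
it nondegenerate.  Embedded contact homology (ECH) then supplies a
holomorphic curve in $\R\times Y$ whose projection to $Y$ passes
through any given point of $K$.  The ends of this curve stay away from
$K$.  For $x\in K$, let $\theta(x)\in\R/\Z$ be the sum, with
multiplicities, of the times $t\in[0,1]$ for which $\phi_{-t}(x)$ lies
on the projected curve.  By positivity of intersections, terms enter
or leave this sum only at $t=0$ or $t=1$, where they vanish modulo
$1$.  So $\theta$ is continuous.  It is nondecreasing along the flow,
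and it increases along the trajectory of the given point.  Adding
finitely many such functions, smoothing, and differentiating gives the
closed form.

\paragraph{Relation with earlier work.}
Hutchings and Taubes put $(\lambda,\omega)$ into a normal form near
the tori $f^{-1}(\pm\epsilon)$ and collapse these tori to elliptic
Reeb orbits.  They then classify the closed contact 3-manifolds whose
Reeb orbits are all nondegenerate and elliptic \cite[Thm.\ 1.2]{ht}.
That classification is the main part of their work.  It requires a
count of ECH generators by index, a topological complexity bound and a
density argument to find a holomorphic cylinder, and asymptotic
analysis and compactness of a moduli space to produce a foliation.  We
need none of these steps, and we neither use nor reprove the
classification.

Rechtman \cite{re} independently treated the real analytic case of
Theorem~\ref{thm:main}, and the cases $Y=S^3$ and $\pi_2(Y)\neq0$.
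Cardona and Rechtman \cite{cr} refined the theorem to a description of
the aperiodic examples, building on the structure theory of Cieliebak
and Volkov \cite{cv} and on earlier results about contact forms.

The work closest to our argument is that of Colin, Dehornoy and
Rechtman \cite{cdr}.  The idea of taking a curve from ECH through
every point, and keeping finitely many which together meet every
trajectory, is theirs.  They analyze the ends of these curves, resolve
the projections into embedded transverse surfaces, and assemble the
surfaces into a broken book decomposition.  For nondegenerate
$\alpha$, Theorem~\ref{thm:form} could be deduced from that
construction; see also \cite{cdhr}.  We simplify this route in two
ways.  First, the function $\theta$ is defined directly from the
singular curve, so no embedded surface or broken book has to be built.
Second, Theorem~\ref{thm:form} assumes nothing about the dynamics
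outside $K$, so no normal form or controlled filling of the boundary
tori is needed.  The classical existence theorem for contact
structures \cite{e,bem} takes their place.

The remaining ideas are known.  Positivity of intersections between
holomorphic curves and Reeb trajectories goes back to \cite{hwz}.  The
relation between closed forms, circle-valued functions and cross
sections is due to Schwartzman \cite{sch} and Tischler \cite{ti}.  Our
treatment of the region where $f$ is small condenses that of
\cite[\S5]{ht}, using a cutoff in the variable $f$ as in \cite{cv}.
Like \cite{ht} and \cite{cdr}, we rely on the isomorphism between ECH
and Seiberg--Witten Floer cohomology.  It enters only through
Proposition~\ref{prop:curve}.

\paragraph{The rest of the paper.}
The input from ECH is stated in \S\ref{sec:ech}.  The function
$\theta$ is constructed in \S\ref{sec:curves}.
Theorem~\ref{thm:form} is proved in \S\ref{sec:form}, and
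Theorem~\ref{thm:main} in \S\ref{sec:main}.

\section{Input from embedded contact homology}
\label{sec:ech}

Let $\alpha$ be a contact form on $Y$ with Reeb vector field $R$.  A
Reeb orbit is {\em nondegenerate\/} if $1$ is not an eigenvalue of its
linearized return map on $\Ker(\alpha)$, and $\alpha$ is nondegenerate
if all of its Reeb orbits are.

Let $s$ be the $\R$ coordinate on $\R\times Y$.  An almost complex
structure $J$ on $\R\times Y$ is {\em admissible\/} if it is
$\R$-invariant, sends $\partial_s$ to $R$, and preserves
$\Ker(\alpha)$, with $d\alpha(\zeta,J\zeta)>0$ for nonzero
$\zeta\in\Ker(\alpha)$.  By a {\em holomorphic curve\/} we mean a
nonconstant map $u:C\to\R\times Y$ which is $J$-holomorphic for some
admissible $J$, where $C$ is a closed connected Riemann surface with
finitely many punctures, and $u$ is asymptotic to a Reeb orbit at each
puncture.  We write
\[
v:C\longrightarrow Y
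\]
for the projection of $u$ to $Y$.  There is at least one puncture, by
Stokes' theorem, since $d(e^s\alpha)$ is positive on complex lines.
All we use about the asymptotics is that as $z$ approaches a puncture,
the distance from $v(z)$ to the corresponding Reeb orbit tends to
zero.

\begin{proposition}[Taubes, Kronheimer--Mrowka]
\label{prop:curve}
If $\alpha$ is nondegenerate and $y\in Y$ lies on no Reeb orbit, then
there is a holomorphic curve with $y\in v(C)$.
\end{proposition}

\begin{proof}
  For generic admissible $J$, the ECH chain complex over $\Z/2$ has a
  chain map $U$ whose coefficients count certain unions of
  $J$-holomorphic curves passing through $(0,y)$; see
  \cite[\S3.8]{notes}.  Taubes \cite{t1}, \cite[Thm.\ 1.1]{t5}
  identifies the induced map on homology with the $U$ map on
  Seiberg--Witten Floer cohomology.  The latter is nonzero by
  \cite[Lem.\ 33.3.9, Cor.\ 35.1.4]{km}.  Hence $U\neq0$; this
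  conclusion is recorded, for example, in \cite[Cor.\ 2.2]{cgh}.  So
  some curve passes through $(0,y)$.
\end{proof}

\section{From holomorphic curves to circle-valued functions}
\label{sec:curves}

In this section, fix $\alpha$ and $K$ as in Theorem~\ref{thm:form},
and fix a holomorphic curve such that $v(C)$ meets $K$.  Since $K$ is
invariant and contains no Reeb orbit, it is disjoint from every Reeb
orbit.  So $v$ maps a neighborhood of each puncture into $Y\setminus
K$.  Therefore
\begin{equation}
\label{eqn:compact}
v^{-1}(K)\mbox{ is compact, and } v^{-1}(K)\neq C.
\end{equation}

\subsection{Intersections with Reeb trajectories}

Consider the map of oriented 3-manifolds
\[
\Phi:C\times\R\longrightarrow Y,\qquad \Phi(z,t)\eqdef\phi_t(v(z)).
\]
The fiber $\Phi^{-1}(x)$ records the intersections of $v$ with the
trajectory through $x$.  Positivity of intersections takes the
following form.

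\begin{lemma}
\label{lem:positive}
Every point $(z,t)$ is isolated in its fiber of $\Phi$.  The local
degree of $\Phi$ at $(z,t)$ is a positive integer $m(z)$, independent
of $t$.
\end{lemma}

\begin{proof}
  We have $\Phi(z,t+r)=\phi_r(\Phi(z,t))$, and $\phi_r$ is an
  orientation-preserving diffeomorphism.  So it suffices to consider a
  point $(z_0,0)$.  Choose oriented coordinates
  $(w,\tau)\in\R^2\times\R$ centered at $v(z_0)$ in which
  $R=\partial_\tau$.  Writing $v(z)=(w(z),\tau(z))$, we have
\[
\Phi(z,t)=(w(z),\tau(z)+t)
\]
near $(z_0,0)$.  After the change of variables
$(z,t)\mapsto(z,\tau(z)+t)$, this is the product of the map $z\mapsto
w(z)$ with the identity.  So we must show that $z_0$ is an isolated
zero of $w(z)$ with positive degree.

The kernel of $dw$ on $T(\R\times Y)$ is the span of $\partial_s$ and
$R$, which is $J$-invariant.  Hence the value of $J$ at $u(z)$ induces
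a complex structure $j(z)$ on $\R^2$, depending smoothly on $z$.  It
induces the standard orientation, because
$d\alpha=\iota_R(\alpha\wedge d\alpha)$ is a positive multiple of
$dw_1\wedge dw_2$.  In a local holomorphic coordinate $a+ib$ on $C$,
applying $dw$ to the Cauchy--Riemann equation for $u$ gives
\[
\partial_aw+j(z)\,\partial_bw=0.
\]
The Carleman similarity principle \cite[Thm.\ 2.3.5]{ms} says that
near a zero $z_0$, a solution of such an equation has the form
\[
w(z)=A(z)g(z),
\]
where $g$ is a holomorphic function and $A(z):(\C,i)\to(\R^2,j(z))$ is
a continuous family of complex linear isomorphisms.  If $g$ does not
vanish identically near $z_0$ then we are done, and $m(z_0)$ is its
order of vanishing.

To exclude the other case, let $C'\subset C$ be the open set of points
near which $dv$ takes values in the span of $R$.  In coordinates as
above, these are the points near which $w(z)$ is constant.  If $z_0$
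is in the closure of $C'$, then $w(z)$ vanishes to infinite order at
$z_0$.  Then so does $g$, and thus $z_0\in C'$.  So $C'$ is open and
closed.  If it were nonempty, then $v(C)$ would lie in a single
trajectory.  This trajectory would meet $K$ and hence lie in $K$,
contrary to \eqref{eqn:compact}.
\end{proof}

\subsection{Adding up the crossing times}

Given a continuous function $\theta:K\to\R/\Z$ and a point $x\in K$,
let $\Delta\theta(x)\in\R$ denote the change from $r=0$ to $r=1$ of a
continuous lift to $\R$ of the path $r\mapsto\theta(\phi_r(x))$.  The
function $\Delta\theta:K\to\R$ is continuous, by homotopy lifting, and
it depends additively on $\theta$.

\begin{proposition}
\label{prop:theta}
There is a continuous function $\theta:K\to\R/\Z$ such that
$\Delta\theta\ge0$ on $K$ and $\Delta\theta>0$ on $K\cap v(C)$.
\end{proposition}

\begin{proof}
  {\em Step 1.\/} We define $\theta$.  Let
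  $\rho(t)\eqdef\max(0,\min(t,1))$, and for $x\in K$ set
\begin{equation}
\label{eqn:theta}
\theta(x)\eqdef\sum_{(z,t)\in\Phi^{-1}(x)}m(z)\rho(t)\;\in\R/\Z.
\end{equation}
The terms with $t\notin(0,1)$ are zero in $\R/\Z$.  Since $K$ is
invariant, $\Phi^{-1}(x)$ is contained in $v^{-1}(K)\times\R$.  It is
closed, and it is discrete by Lemma~\ref{lem:positive}.  By
\eqref{eqn:compact}, it therefore has only finitely many points with
$t$ in any bounded interval.  So the sum is well defined.

{\em Step 2.\/} We show that $\theta$ is continuous at $x\in K$.  Let
$(z_1,t_1),\ldots,(z_n,t_n)$ be the points of $\Phi^{-1}(x)$ with
$t\in[0,1]$.  Given $\delta>0$, choose disjoint closed balls $B_i$
around these points, such that $B_i$ contains no other point of
$\Phi^{-1}(x)$ and $|t-t_i|<\delta$ on $B_i$.  If $x'\in K$ is close
enough to $x$, then:
\begin{description}
\item{(i)} Every point of $\Phi^{-1}(x')$ with $t\in[0,1]$ lies in
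  some $B_i$.  Indeed,
  $(v^{-1}(K)\times[0,1])\setminus\bigcup_i\op{int}(B_i)$ is compact,
  and its image under $\Phi$ misses $x$.
\item{(ii)} The local degrees at the points of $\Phi^{-1}(x')\cap B_i$
  add up to $m(z_i)$.  Indeed, both numbers equal the degree of
  $\Phi|_{B_i}$ over the component of $Y\setminus\Phi(\partial B_i)$
  containing $x$.
\end{description}
It follows that, modulo $1$,
\[
\theta(x')-\theta(x)=\sum_{i=1}^n\;\sum_{(z,t)\in\Phi^{-1}(x')\cap
  B_i}m(z)\big(\rho(t)-\rho(t_i)\big).
\]
By (ii) and the positivity of the local degrees, the right hand side
has absolute value at most $\delta\sum_im(z_i)$.  This proves
continuity.

{\em Step 3.\/} We compute $\Delta\theta$.  The fiber of $\Phi$ over
$\phi_r(x)$ is obtained from the fiber over $x$ by adding $r$ to the
$t$ coordinate.  So for $r\in[0,1]$, a continuous lift of
$\theta(\phi_r(x))$ is given by the finite sum of $m(z)\rho(t+r)$ over
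the points $(z,t)\in\Phi^{-1}(x)$ with $|t|\le1$.  Hence
\[
\Delta\theta(x)=\sum_{\substack{(z,t)\in\Phi^{-1}(x)\\|t|\le1}}
m(z)\,(1-|t|).
\]
Every term is nonnegative.  If $x\in v(C)$, then there is a positive
term with $t=0$.
\end{proof}

\section{Invariant sets with no Reeb orbit}
\label{sec:form}

This section contains the proof of Theorem~\ref{thm:form}.  We first
assume that $\alpha$ is nondegenerate, and we remove this assumption
in \S\ref{sec:degenerate}.

\subsection{Existence of a positive closed form}
\label{sec:nondegenerate}

For each $y\in K$, Propositions~\ref{prop:curve} and \ref{prop:theta}
give a continuous function $\theta_y:K\to\R/\Z$ with
$\Delta\theta_y\ge0$ and $\Delta\theta_y(y)>0$.  (It does not matter
that $J$ may depend on $y$.)  Finitely many of the open sets
$\{\Delta\theta_y>0\}$ cover $K$.  The sum $\theta$ of the
corresponding functions satisfies $\Delta\theta\ge c$ for a constant
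$c>0$.

Approximate $e^{2\pi i\theta}$ uniformly on $K$ by a smooth function
$Y\to\C$, and take its argument divided by $2\pi$.  This gives a
smooth function $\theta':V\to\R/\Z$ on an open neighborhood $V$ of
$K$.  If the approximation is close enough, then
$\theta'=\theta+\kappa$ on $K$, where $\kappa:K\to\R$ is continuous
and $|\kappa|<c/2$.  So on $K$ we have
\[
\Delta\theta'=\Delta\theta+\kappa\circ\phi_1-\kappa>0.
\]
On the open neighborhood $\{x\mid\phi_{[0,1]}(x)\subset V\}$ of $K$,
define
\[
\eta\eqdef\int_0^1\phi_t^*(d\theta')\,dt.
\]
This 1-form is closed, and $\eta(R)=\Delta\theta'>0$ on $K$.  So
$\eta$ is positive near $K$.

\subsection{Removing the nondegeneracy assumption}
\label{sec:degenerate}

We use the standard fact that for any contact form $\beta$ on $Y$, the
functions $g$ for which $e^g\beta$ is nondegenerate are dense in
$C^\infty(Y)$; see \cite[Lem.\ 7.1]{ch}.  The next lemma is a routine
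relative version of this.

\begin{lemma}
\label{lem:generic}
For $\alpha$ and $K$ as in Theorem~\ref{thm:form}, there is a
nondegenerate contact form on $Y$ whose Reeb vector field agrees with
that of $\alpha$ on $K$.
\end{lemma}

\begin{proof}
  Let $\mc{H}\subset C^\infty(Y)$ be the closed subspace of functions
  $h$ such that $h$ and $dh$ vanish at every point of $K$.  For
  $h\in\mc{H}$, the Reeb vector fields of $e^h\alpha$ and $\alpha$
  agree on $K$.  So they have the same trajectories through points of
  $K$, and all Reeb orbits of $e^h\alpha$ are disjoint from $K$.  For
  a positive integer $N$, let $\mc{H}_N$ be the set of $h\in\mc{H}$
  such that all Reeb orbits of $e^h\alpha$ of period at most $N$ are
  nondegenerate.  By Baire's theorem, it suffices to show that each
  $\mc{H}_N$ is open and dense in $\mc{H}$.

  Since $Y$ is compact and Reeb vector fields have no zeroes, we have:
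\begin{description}
\item{(*)} If $h_k\to h$ in $C^\infty(Y)$, and $\gamma_k$ is a Reeb
  orbit of $e^{h_k}\alpha$ of period at most $N$, then a subsequence
  of the $\gamma_k$ converges to a Reeb orbit of $e^h\alpha$ of period
  at most $N$.  The limit is degenerate if the $\gamma_k$ are.
\end{description}
This shows that $\mc{H}_N$ is open.  To prove density, let
$h\in\mc{H}$.  The union $P$ of the Reeb orbits of $e^h\alpha$ of
period at most $N$ is compact by (*), and it is disjoint from $K$.
Choose a smooth function $\chi$ which equals $0$ near $K$ and equals
$1$ on an open neighborhood $W$ of $P$.  Choose $g_k\to0$ in
$C^\infty(Y)$ with $e^{h+g_k}\alpha$ nondegenerate.  By (*), if $k$ is
large then every Reeb orbit of $e^{h+\chi g_k}\alpha$ of period at
most $N$ lies in $W$, where this form equals $e^{h+g_k}\alpha$.  So
$h+\chi g_k\in\mc{H}_N$ for large $k$, and these functions converge to
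$h$.
\end{proof}

The set $K$ is invariant and contains no Reeb orbit for the contact
form given by Lemma~\ref{lem:generic}.  Applying
\S\ref{sec:nondegenerate} to this form gives a closed 1-form $\eta$
near $K$.  For the original Reeb vector field $R$ we have $\eta(R)>0$
on $K$, and hence near $K$.  This proves Theorem~\ref{thm:form}.  \qed

\section{Stable Hamiltonian structures with no Reeb orbit}
\label{sec:main}

We turn to Theorem~\ref{thm:main}.  From now on, $(\lambda,\omega)$ is
a stable Hamiltonian structure on $Y$ whose Reeb vector field $R$ has
no closed orbit, and $d\lambda=f\omega$.

\subsection{Pieces with a positive closed form}

The following lemma combines arguments of Tischler \cite{ti} and
Fuller \cite{fu}.

\begin{lemma}
\label{lem:piece}
Let $X\subset Y$ be a compact connected 3-dimensional submanifold,
possibly with boundary, which is invariant under the flow and carries
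a positive closed 1-form $\eta$.  Then $X$ is a $T^2$-bundle over
$S^1$, or $X$ is diffeomorphic to $T^2\times[0,1]$.
\end{lemma}

\begin{proof}
  After adding a small closed form, we may assume that $\eta$ has
  rational periods.  It is not exact, since a primitive would be
  unbounded along trajectories.  So after multiplying $\eta$ by a
  positive constant, its group of periods is $\Z$, and $\eta=d\pi$ for
  a map $\pi:X\to\R/\Z$.  The flow of $R/\eta(R)$ preserves $X$ and
  increases $\pi$ at unit speed.  It identifies $X$ with the mapping
  torus of an orientation-preserving diffeomorphism $\psi$ of the
  compact oriented surface $F\eqdef\pi^{-1}(0)$.  This surface is
  connected because $\pi$ is surjective on fundamental groups.

  Since $\psi$ has no periodic points, the Lefschetz numbers
\[
L_k\eqdef\sum_i(-1)^i\op{tr}\big(\psi_*^k:H_i(F;\R)\to H_i(F;\R)\big)
\]
vanish for all $k\ge1$.  As $\psi_*$ is invertible, the
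Cayley--Hamilton theorem expresses the identity of $H_*(F;\R)$ as a
linear combination of positive powers of $\psi_*$.  Hence the Euler
characteristic $L_0$ vanishes too, and $F$ is a torus or an annulus.
If $F$ is an annulus, then $L_1=0$ says that $\psi$ acts trivially on
$H_1(F;\R)$.  Since $\psi$ also preserves orientation, it is then
isotopic to the identity, and $X\simeq T^2\times[0,1]$.
\end{proof}

\subsection{Away from the zero set of $f$}

\begin{lemma}
\label{lem:large}
For every $\epsilon>0$, each of the sets $\{f\ge\epsilon\}$ and
$\{f\le-\epsilon\}$ has a neighborhood carrying a positive closed
1-form.
\end{lemma}

\begin{proof}
  We use Eliashberg's existence theorem \cite{e}, in the relative form
  given in \cite[Thm.\ 1.1]{bem}: if a cooriented 2-plane field on $Y$
  is defined by a contact form near a closed set $A$, then it is
  homotopic relative to $A$ to one which is defined by a contact form
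  on all of $Y$.

  Since $\lambda\wedge d\lambda=f\lambda\wedge\omega$, this applies to
  the plane field $\Ker(\lambda)$ and the set
  $A\eqdef\{f\ge\epsilon/2\}$.  We obtain a contact form $\beta$ on
  $Y$ such that on $A$ we have $\beta=\beta(R)\lambda$ and
  $\beta(R)>0$.  Divide $\beta$ by a positive smooth function which
  equals $\beta(R)$ on $A$.  The result is a contact form $\alpha$ on
  $Y$ with $\alpha=\lambda$ on $A$.  Its Reeb vector field equals $R$
  on $\{f>\epsilon/2\}$.  Now apply Theorem~\ref{thm:form} to $\alpha$
  and $K=\{f\ge\epsilon\}$.

  To treat $\{f\le-\epsilon\}$, reverse the orientation of $Y$ and
  replace $\omega$ by $-\omega$.  This changes the sign of $f$ and
  does not change $R$.
\end{proof}

\subsection{Near the zero set of $f$}

\begin{lemma}
\label{lem:small}
The set $Z\eqdef f^{-1}(0)$ has a neighborhood carrying a positive
closed 1-form.
\end{lemma}

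\begin{proof}
  Let $\chi:\R\to\R$ be a compactly supported smooth function which
  equals $1$ near $0$.  For positive integers $k$, define
\[
\sigma_k\eqdef\chi(kf)f\omega.
\]
This 2-form is closed, because $df\wedge\omega=0$.  It equals
$d\lambda$ near $Z$, and it tends uniformly to zero as $k\to\infty$.

Fix a metric on $Y$ and take the Hodge decomposition
\[
\sigma_k=\mu_k+d\nu_k,\qquad \nu_k\eqdef d^*G\sigma_k,
\]
where $\mu_k$ is harmonic and $G$ is the Green's operator of the
Laplacian.  Then $\mu_k\to0$ in the finite dimensional space of
harmonic forms.  Also $\nu_k\to0$ uniformly, because $d^*G$ is bounded
from $L^4$ to $W^{1,4}$, which embeds in $C^0$.

Let $\mc{E}$ be the vector space of harmonic 2-forms $\mu$ for which
there is a 1-form $\beta$ on $Y$ with $d\beta=\mu$ near $Z$.  By
choosing $\beta$ for each element of a basis, we obtain a linear map
$B:\mc{E}\to\Omega^1(Y)$ such that $d(B\mu)=\mu$ near $Z$.  We have
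$\mu_k\in\mc{E}$, since $\mu_k=d(\lambda-\nu_k)$ near $Z$.  So the
1-form
\[
\eta_k\eqdef\lambda-\nu_k-B\mu_k
\]
is closed on a neighborhood of $Z$, which may depend on $k$.  Since
$\mc{E}$ is finite dimensional, $B\mu_k\to0$ uniformly.  Thus
$\eta_k(R)\to1$ uniformly, and any sufficiently large $k$ gives the
required form.
\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By compactness and Sard's theorem, there is $\epsilon>0$ such that
  $\pm\epsilon$ are regular values of $f$ and $\{|f|\le\epsilon\}$
  lies in the neighborhood given by Lemma~\ref{lem:small}.  By a {\em
    piece\/} we mean a component of one of the sets
\[
\{f\le-\epsilon\},\qquad\{|f|\le\epsilon\},\qquad\{f\ge\epsilon\}.
\]
There are finitely many pieces, and each is a compact invariant
3-dimensional submanifold.  By Lemmas~\ref{lem:large} and
\ref{lem:small}, each carries a positive closed 1-form, so
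Lemma~\ref{lem:piece} applies to it.

If some piece has empty boundary, then it is all of $Y$, and $Y$ is a
$T^2$-bundle over $S^1$.  Otherwise every piece is diffeomorphic to
$T^2\times[0,1]$, and each boundary torus belongs to exactly two
pieces.  Since $Y$ is connected, the pieces are glued end to end in a
single cycle.  So again $Y$ is a $T^2$-bundle over $S^1$.
\end{proof}

\end{document}
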